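# Classification of Darboux rogue waves on the double periodic background in Hirota equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which iterated Darboux transformations of the two double periodic solutions of the Hirota equation are rogue waves. On the first background, exactly the three known eigenvalues generate rogue waves, at every order and for every third-order dispersion. On the second background the known list is incomplete. A fourth eigenvalue, lying inside a spectral band, always generates a new hierarchy, even for the nonlinear Schrödinger equation. Further complex eigenvalues occur for an interval of dispersion ratios, and at one explicit ratio a known rogue wave loses its localization. For each modulus the classification holds for all but finitely many ratios. We also obtain the exact maximal amplitudes and evaluate in closed form the integral that was previously computed numerically.

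## 1 Introduction

The nonlinear Schrödinger (NLS) equation is the basic envelope model for water waves and optical pulses. Its simplest integrable extension with third-order dispersion is the Hirota equation [1],
$$
i\psi_t+\alpha_2(\psi_{xx}+2|\psi|^2\psi)-i\alpha_3(\psi_{xxx}+6|\psi|^2\psi_x)=0. \tag{1}
$$
We take $\alpha_2\ne0$ and $\alpha_3$ real and write $\rho=\alpha_3/\alpha_2$. The NLS equation is the case $\rho=0$. Rogue waves (RWs) of Eq. (1) on a constant background are well known [2].

Chen and Pelinovsky constructed RWs on periodic standing waves of the NLS equation [3]. For exceptional parameters such solutions degenerate into algebraic solitons [4]. Higher orders on these elliptic backgrounds were obtained by Feng, Ling and Takahashi [5], Ling and Sun [6], and Shi and Feng [7].

The double periodic solutions of Akhmediev, Eleonskii and Kulagin [8], extended to Eq. (1) in [9], have genus two. Chen, Pelinovsky and White [10] built first-order RWs on them for the NLS equation and showed numerically that these are isolated. The Floquet exponents of the backgrounds were computed numerically in [11]. Sinthuja, Manikandan and Senthilvelan [12] carried the construction over to Eq. (1). They evaluated its central integral numerically and observed that $\alpha_3$ reorients the pattern without changing the amplitude. The isolated RWs in all these works come from branch points of the spectral curve.

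In this work we treat Darboux transformations with arbitrary eigenvalues and multiplicities. We give a necessary and sufficient condition for localization in space and time, and we locate the eigenvalues that satisfy it. On the first background these are the three branch points. On the second, with modulus $k$, the interior point $\sqrt{k/2}$ also qualifies. Its simplest RW reaches the amplitude
$$\sqrt{1+k}+\sqrt k+2\sqrt{2k}$$
and cannot be obtained from the branch points at any order. On this background $\alpha_3$ also changes the number of RW families. The new waves use a repeated eigenvalue inside the continuous spectrum, as positons do [13], but they decay in every direction of the $(x,t)$ plane.

Section 2 sets up the Lax pair, the iterated Darboux transformation and the seed solutions. In Sec. 3 we find the eigenvalues, then the backgrounds, and then the RWs and their amplitudes. Section 4 is a summary.

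## 2 Lax pair and Darboux transformation

A function $\psi=r$ solves Eq. (1) when the system
$$
d\varphi=\mathcal A\varphi,\qquad \mathcal A=U\,dx+\big[2\alpha_2V_0+4\alpha_3(W+bU)\big]dt \tag{2}
$$
is compatible [12]. Here
$$
U=\begin{pmatrix}\lambda&r\\-\bar r&-\lambda\end{pmatrix},\qquad
V_0=i\begin{pmatrix}\lambda^2+\frac12|r|^2&\lambda r+\frac12r_x\\-\lambda\bar r+\frac12\bar r_x&-\lambda^2-\frac12|r|^2\end{pmatrix},
$$
and $W=W[r]$ is the traceless matrix with entries
$$
W_{11}=\lambda^3+(\tfrac12|r|^2-b)\lambda+\tfrac i2P,\quad W_{12}=r\lambda^2+\tfrac12r_x\lambda+w,\quad W_{21}(\lambda)=-\overline{W_{12}(-\bar\lambda)},
$$
where $P=\operatorname{Im}(\bar rr_x)$ and $w=\frac14r_{xx}+\frac12|r|^2r-br$. The real constant $b$ cancels from (2) and is fixed below. Let $\Phi(x,t;\lambda)$ be the fundamental matrix with $\Phi(0,0;\lambda)=1$. It is entire in $\lambda$ and has determinant one.

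If $\varphi=(f,g)^T\neq0$ solves (2) at $\lambda=\zeta$, the one-fold Darboux transformation and its matrix are
$$
\hat r=r+\frac{2(\zeta+\bar\zeta)f\bar g}{|\varphi|^2},\qquad B_1=1-\frac{\zeta+\bar\zeta}{\lambda+\bar\zeta}\,\frac{\varphi\varphi^*}{|\varphi|^2}. \tag{3}
$$
The eigenvalues $\zeta$ and $-\bar\zeta$ give the same solutions, so we always take $\operatorname{Re}\zeta>0$.

To iterate (3) we write the generalized Darboux transformation [14] in terms of subspaces, in the spirit of [15,16]. Fix distinct $\zeta_j$. Let $\mathcal H$ be the space of $\mathbb C^2$-valued rational functions that vanish at infinity and have poles only at the $\zeta_j$, of orders up to a fixed bound. Give it the norm $\|F\|^2=\frac1{2\pi}\int|F(i\tau)|^2d\tau$, and let $[\,\cdot\,]_-$ denote the sum of the principal parts at the $\zeta_j$. We call a subspace $\mathcal L\subset\mathcal H$ *admissible* if $[\lambda\mathcal L]_-\subset\mathcal L$.

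**Lemma 1.** *The finite iterates of (3) are exactly the functions*
$$
\hat r=r+2\sum_a f_a\bar g_a,\qquad (f_a,g_a)^T=\lim_{\lambda\to\infty}\lambda F_a, \tag{4}
$$
*where $\mathcal L$ is admissible and $\{F_a\}$ is an orthonormal basis of $\mathcal L(x,t)=[\Phi(x,t)\mathcal L]_-$. If $B$ is the product of the one-fold matrices, then $\mathcal L(x,t)=\{F:[BF]_-=0\}$.*

*Proof.* A nonzero admissible $\mathcal L$ contains some $v/(\lambda-\zeta)$. Put $\varphi=\Phi(\zeta)v$. The normalized function $\varphi/(\lambda-\zeta)$ contributes the correction (3) to the sum (4).

A function $F$ orthogonal to it satisfies $\varphi^*F(-\bar\zeta)=0$, so $B_1F\in\mathcal H$. Multiplication by $B_1$ preserves the norm and the limit of $\lambda F$. It maps the orthogonal complement in $\mathcal L(x,t)$ onto $[B_1\Phi\mathcal L]_-=[\hat\Phi B_1(0,0)\mathcal L]_-$, where $\hat\Phi$ is the new fundamental matrix. Induction on $\dim\mathcal L$ shows that (4) is an iterate and identifies $\mathcal L(x,t)$. Conversely, a given iterate is recovered from $\mathcal L=\{F:[B(0,0)F]_-=0\}$. ∎

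An admissible space splits as $\bigoplus\mathcal L_j$ according to the poles. If $\mathcal L_j$ contains $\mathbb C^2/(\lambda-\zeta_j)$, two steps have a scalar product matrix and cancel. After removing such pairs, multiplication by $\lambda$ has a single Jordan block on each $\mathcal L_j$. Hence
$$
\mathcal L_j=\operatorname{span}\{[(\lambda-\zeta_j)^{-a}v_j(\lambda)]_-:\ 1\le a\le n_j\} \tag{5}
$$
for a vector polynomial $v_j$ with $v_j(\zeta_j)\ne0$.

We now specify the seeds. Let $0<k<1$, $k'=\sqrt{1-k^2}$, $p=\sqrt{1+k}$, and
$$X=x+4b\alpha_3t,\qquad T=2\alpha_2t,\qquad D=p-q(T)C(X).$$
Jacobi functions of $T$ have modulus $k$. The two double periodic solutions are
$$
\text{(i)}\quad r=k\,\frac{C\operatorname{cn}T+ip\operatorname{sn}T}{D}\,e^{iT},\qquad q=\operatorname{dn}T,\quad C=\operatorname{cd}(pX,\kappa),\quad \kappa^2=\frac{1-k}{1+k},
$$
$$
\text{(ii)}\quad r=\frac{C\operatorname{dn}T+ip\sqrt k\operatorname{sn}T}{D}\,e^{ikT},\qquad q=\sqrt k\operatorname{cn}T,\quad C=\operatorname{cn}(\sqrt2X,\kappa),\quad \kappa^2=\frac{1-k}2 .
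$$
We set $(b,\sigma)=(1,-1)$ in case (i) and $(b,\sigma)=(k,1)$ in case (ii). The seeds of [12] are $-ir$ in case (i) and $-ik^{-1/2}r(k^{-1/2}x,t/k)$ in case (ii). The latter scaling divides eigenvalues by $\sqrt k$ and multiplies $\alpha_3$ by $\sqrt k$.

We use the known facts [8–10] that both seeds satisfy
$$
ir_T+\tfrac12r_{XX}+|r|^2r=0,\qquad r_{XXX}+6|r|^2r_X=4br_X, \tag{6}
$$
and that consequently
$$
\mathcal A=U\,dX+(V_0+2\rho W)\,dT,\qquad dW=[\mathcal A,W]. \tag{7}
$$
Thus $W=\Phi W^0\Phi^{-1}$, where $W^0$ is the value at the origin. There $r=M:=p+\sqrt b$, $r_X=0$ and $r_T=i\sqrt bM^2$. Since $w=-\frac i2r_T-br$, we obtain
$$
W^0_{21}=-W^0_{12},\qquad W^0_{11}\pm W^0_{12}=(\lambda\pm\lambda_1)(\lambda\pm\lambda_2)(\lambda\pm\lambda_3), \tag{8}
$$
with the *branch points*
$$
\text{(i)}\ \ \lambda_{1,2}=\sqrt{\tfrac{1\pm k'}2},\ \ \lambda_3=1;\qquad\text{(ii)}\ \ \lambda_1=\sqrt k,\ \ \lambda_{2,3}=\tfrac12\big(p\pm i\sqrt{1-k}\big).
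$$
The spectral curve is therefore
$$
W^2=y^2=\tfrac18R(s),\qquad R(s)=(s-b)(s^2+\sigma k'^2),\qquad s=2\lambda^2-b. \tag{9}
$$

A *translate* of $r$ is a function $\tilde r=e^{i\beta}r(x+x_0,t+t_0)$ with real constants $\beta,x_0,t_0$. We call $\hat r$ a *rogue wave* if, for some translate $\tilde r\neq\hat r$, we have $\hat r-\tilde r\to0$ as $|x|+|t|\to\infty$.

For the data (5), let $m_j$ be the order of vanishing of $\det(v_j,W^0v_j)$ at $\zeta_j$. The *order* of the transformation at $\zeta_j$ is
$$N_j=\max(n_j-m_j,0).$$
We shall see that the other $n_j-N_j$ steps only translate the background.

## 3 Demonstration on Hirota equation

The construction rests on the function $I=\operatorname{tr}(W^0\Phi^{-1}\Phi_\lambda)$. It vanishes at the origin and satisfies $dI=\operatorname{tr}(W\mathcal A_\lambda)$.

**Lemma 2.** *For every $\lambda$,*
$$
I=\lambda\int_0^X\!\big[s+\sigma(1-k)C^2\big]dX+i\int_0^T\!\big[s^2-b^2+k^2\operatorname{sn}^2T\big]dT+\rho\lambda R'(s)T+\frac{\lambda D_X-iD_T}{D}. \tag{10}
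$$

*Proof.* Taking traces in (7) gives
$$
I_X=\lambda(s-b+|r|^2)+iP,\qquad I_T=i(s^2-b^2)-\lambda P-2i\operatorname{Re}(\bar rw)+\rho\lambda R'(s). \tag{11}
$$
In both cases $C_X^2=p^2-2bC^2-\sigma(1-k)C^4$. It follows that
$$
DD_{XX}-D_X^2+[b+\sigma(1-k)C^2]D^2=(\sigma k'^2+bq^2)C^2+p^2(b-q^2)=D^2|r|^2, \tag{12}
$$
that is, $|r|^2=b+\sigma(1-k)C^2+(\log D)_{XX}$.

Compatibility of (11) gives $P_X=-(|r|^2)_T$ and $2\operatorname{Re}(\bar rw)_X=-P_T$. Since $r$ and $D$ are even in $X$, the first relation yields $P=-(\log D)_{XT}$. The second shows that $(\log D)_{TT}-2\operatorname{Re}(\bar rw)$ is independent of $X$. At a zero of $C$ we have $D=p$ for all $T$ and $-2\operatorname{Re}(\bar rw)=b|r|^2=k^2\operatorname{sn}^2T$. Substituting these identities into (11) proves (10). ∎

Both integrals in (10) are given by Jacobi's epsilon function $\mathcal E(u,k)=\int_0^u\operatorname{dn}^2$. Namely, $\int_0^Tk^2\operatorname{sn}^2=T-\mathcal E(T,k)$, and
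$$
(1-k)\int_0^XC^2=\begin{cases}p^2X-p\,[\mathcal E(pX+K(\kappa),\kappa)-E(\kappa)]&\text{in case (i)},\\ \sqrt2\,\mathcal E(\sqrt2X,\kappa)-p^2X&\text{in case (ii)},\end{cases}
$$
where $K$ and $E$ are the complete elliptic integrals. So $I$ is a doubly periodic function plus the linear function
$$
\ell=\lambda(s-c)X+\big[i(s^2-\delta)+\rho\lambda R'(s)\big]T. \tag{13}
$$
Here
$$c=-\sigma(1-k)\gamma,\qquad \delta=b^2-1+E(k)/K(k),$$
and $\gamma\in(0,1)$ is the mean of $C^2$. In case (i), $0<c<k'$ and $k'^2<\delta<1$. In case (ii), $c=1+k-2E(\kappa)/K(\kappa)<0$ and $0<\delta<k^2$.

Next we determine the Floquet exponents. Let $\sigma_3=\operatorname{diag}(1,-1)$. Removing the factor $e^{ibT\sigma_3/2}$ from $\varphi$ makes (2) doubly periodic. Its monodromy matrices commute with $W^0$, which never vanishes by (8). Each therefore has the form $a_0+a_1W^0$ with entire $a_0,a_1$ and $a_0^2-a_1^2y^2=1$.

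The square of such a matrix is locally $e^{a_2W^0}$ with $a_2$ analytic in $\lambda$. If $y\ne0$, take $a_2=2y^{-1}\log(a_0+a_1y)$. Near a branch point take $a_2=2y^{-1}\operatorname{artanh}(a_1y/a_0)$, which is even in $y$. Thus, near any $\lambda$,
$$
\Phi=e^{ibT\sigma_3/2}\,G(X,T;\lambda)\,e^{\Theta(X,T;\lambda)W^0}. \tag{14}
$$
Here $G$ and $\Theta$ are analytic in $\lambda$, $\Theta$ is linear in $(X,T)$, and $G$ is periodic with respect to the doubled period lattice.

Put $\theta=y\Theta$. At lattice points $G=1$, so $\ell=I=\operatorname{tr}\big(W^0(\Theta W^0)_\lambda\big)$ there. By linearity,
$$
\ell=2y^2\Theta_\lambda+(y^2)_\lambda\Theta=2y\,\theta_\lambda \tag{15}
$$
for all $(X,T)$. Writing $\theta=\mu X+(\omega+2\rho y)T$, we obtain
$$
d\mu=\frac{(s-c)\,ds}{\sqrt{8R(s)}},\qquad d\omega=\frac{i(s^2-\delta)\,ds}{2\sqrt{(s+b)R(s)}}, \tag{16}
$$
where the two square roots are $8y$ and $4\lambda y$.

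The real parts of $\mu$ and $\omega$ are fixed by the moduli of the Floquet multipliers. They are single-valued on the curve (9), odd in $y$, and zero at the branch points. They also vanish for $\lambda\in i\mathbb R$, where $\mathcal A$ is skew-Hermitian.

We call an eigenvalue with $\operatorname{Re}\lambda>0$ *neutral* if
$$\operatorname{Re}\mu=\operatorname{Re}(\omega+2\rho y)=0.$$
A neutral eigenvalue is *degenerate* if the real-linear map $\ell:\mathbb R^2\to\mathbb C$ is singular. Equivalently,
$$
\Delta:=\operatorname{Im}\Big\{\overline{\lambda(s-c)}\,\big[i(s^2-\delta)+\rho\lambda R'(s)\big]\Big\}=0 .
$$

**Theorem 1.** *On background (i), the neutral eigenvalues are exactly $\lambda_1,\lambda_2,\lambda_3$, and none is degenerate, for all $k$ and $\rho$.*

*On background (ii), they are $\lambda_1,\lambda_2,\lambda_3$, the point $\lambda_4=\sqrt{k/2}$, and a finite set $\mathcal C$ of further non-real points. Moreover:*

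*(a) $\lambda_1$ and $\lambda_4$ are never degenerate. The point $\lambda_2$ is degenerate exactly for $\rho=-\rho_*$, and $\lambda_3$ exactly for $\rho=\rho_*$, where*
$$
\rho_*=\frac{E(k)}{K(k)}\,\frac{1-\gamma}{2\sqrt{1-k}\,(1+k-k\gamma)},\qquad \gamma=\frac{2E(\kappa)/K(\kappa)-1-k}{1-k}. \tag{17}
$$

*(b) $\mathcal C$ is nonempty exactly when $|\rho|$ lies in an interval $\mathcal J_k$. This interval has positive length and positive infimum, and its closure contains $\rho_*$.*

*(c) $\mathcal J_k$ is unbounded if and only if $2E(\kappa)\le(1+2k)K(\kappa)$, which holds for all $k\ge1/3$. In that case $\mathcal C$ is a single point for all large $|\rho|$.*

*(d) For each $k$, degenerate eigenvalues occur for only finitely many $\rho$.*

*Proof. Step 1: the zero sets.* By (16), $|\operatorname{Re}\mu|$ and $|\operatorname{Re}\omega|$ depend only on $s$. Their zero sets $Z_\mu$ and $Z_\omega$ in the $s$-plane are graphs with the following structure.

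- One edge ends at each root of the radicand in (16), because the numerator does not vanish there.
- Four edges meet at right angles at any zero of the numerator that lies on the graph. Elsewhere the graph is a smooth curve.
- $Z_\mu$ has one unbounded edge and $Z_\omega$ has two, because $\mu\sim\pm\sqrt{s/2}$ and $\omega\sim\pm is/2$.

Both functions are subharmonic and vanish on no open set, so the graphs have no closed loops. Every component is therefore a tree whose ends are among those just listed. The half-plane $\operatorname{Re}\lambda>0$ corresponds to $s\notin(-\infty,-b]$. For real $\lambda$,
$$\Delta=\lambda(s-c)(s^2-\delta). \tag{18}$$

*Step 2: background (i).* The differential $d\mu$ is imaginary on $(-\infty,-k']\cup[k',1]$. These intervals avoid $c$ and use all four ends, so they form $Z_\mu$. On them $\operatorname{Re}y=0$, and neutrality means $\operatorname{Re}\omega=0$.

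On each of $[-1,-k']$ and $[k',1]$, the function $\operatorname{Re}\omega$ vanishes at both ends, and its derivative has exactly one interior zero. By Rolle's theorem the function has no interior zero. Only the branch points remain, and they are nondegenerate by (18).

*Step 3: the explicit eigenvalues on background (ii).* Now $d\omega$ is imaginary on
$$(-\infty,-k]\ \cup\ [k,\infty)\ \cup\ [-ik',ik'].$$
These arcs avoid $\pm\sqrt\delta$ and use all six ends, so they form $Z_\omega$.

The set $Z_\mu$ contains $(-\infty,k]$, and hence $c$. Two further edges leave $c$ vertically and must end at $\pm ik'$. They are complex conjugate, and they cannot return to the real axis without forming a loop. Let $\Gamma$ be the open arc from $c$ to $ik'$.

On $(-k,k]$ we have $\operatorname{Re}y=0$, and this interval meets $Z_\omega$ exactly at $s=k$ and $s=0$. These points give $\lambda_1$ and $\lambda_4$. Both are nondegenerate by (18).

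At $\lambda_2$ we have $s=ik'$, $s^2-\delta=-E(k)/K(k)$ and $R'=-2k'(k'+ik)$. Hence
$$
\Delta(\lambda_2)=(1-k)\Big[\frac{pE(k)}{2K(k)}(1-\gamma)+\rho k'(1+k-k\gamma)\Big], \tag{19}
$$
which vanishes exactly at $\rho=-\rho_*$. By (13) and (16), conjugating $\lambda$ has the same effect on neutrality and degeneracy as reversing the sign of $\rho$. This proves (a), and it remains to study $\Gamma$.

*Step 4: the position of $\Gamma$.* For $s=i\tau$ with $\tau>0$,
$$
d\mu=\pm\frac{Q(\tau)\,d\tau}{\sqrt{8(k'^2-\tau^2)}},\qquad Q=\frac{i\tau-c}{\sqrt{k-i\tau}},\qquad\arg Q=\arctan\frac{\tau}{|c|}+\frac12\arctan\frac\tau k .
$$
The argument increases from $0$ to $3\pi/4$. So $\operatorname{Re}Q$ has at most one zero in $(0,k')$. Since $\operatorname{Re}\mu$ vanishes at $\tau=0$ and $\tau=k'$, Rolle's theorem excludes a zero in between. For $\tau>k'$, $\operatorname{Re}\mu$ is strictly monotone because $\operatorname{Im}Q>0$.

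Thus $\Gamma$ lies in the open second quadrant, where $\operatorname{Re}\omega\ne0$. In that quadrant $-R=(k-s)(s^2+k'^2)$ has argument in $(-3\pi/2,0)$, so $\operatorname{Re}y\ne0$ as well. The function
$$
\varrho(s)=-\frac{\operatorname{Re}\omega}{2\operatorname{Re}y}
$$
is therefore real-analytic and nonzero on $\Gamma$. A point of $\Gamma$ is neutral exactly when $\varrho(s)=\rho$.

Along $\Gamma$ the differential $d\mu$ is imaginary and nonzero. By (15), a neutral point is degenerate exactly when $\operatorname{Re}d(\omega+2\rho y)=0$ along $\Gamma$ there, that is, when it is a critical point of $\varrho$.

*Step 5: the ends of $\Gamma$.* At $ik'$ the arc is regular and analytic in the coordinate $y$. The derivative of $\operatorname{Re}(\omega+2\rho y)$ along it at this end is a fixed nonzero multiple of (19). Hence $\varrho$ extends analytically with the value $-\rho_*$, and $\varrho<0$ on $\Gamma$.

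At $c$, $\operatorname{Re}y$ has a simple zero along $\Gamma$, since $R'(c)=3c^2-2kc+k'^2>0$. There are three possibilities.

- If $c>-k$, then $\operatorname{Re}\omega(c)\ne0$, so $\varrho\to-\infty$.
- If $c=-k$, then $|\operatorname{Re}\omega|$ is of exact order $|s-c|^{1/2}$ by (16), so again $\varrho\to-\infty$.
- If $c<-k$, then $\operatorname{Re}\omega$ also has a simple zero, so $\varrho$ has a finite nonzero limit.

In each case $\varrho$ is meromorphic at this end in the parameter $\sqrt{\operatorname{Im}s}$.

*Step 6: $\varrho$ is not constant.* Only the case $c<-k$ needs proof. The relation $\mu-\mu(c)=\pm iu^2$ defines a real-analytic increasing coordinate $u$ on $(-\infty,k)$. It maps $(-\infty,-k]$ onto $(-\infty,u_1]$ with $u_1>0$. Near $c$, the arc $\Gamma$ lies on the imaginary $u$-axis.

Suppose $\varrho\equiv\rho_0$. Then $\omega+2\rho_0y$ is imaginary on both axes near $u=0$, so it is even in $u$. It is analytic on $(-\infty,u_1)$, so evenness makes it analytic at $u_1$. This contradicts the square-root singularity of $\omega$ at $s=-k$.

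It follows that $\varrho$ has finitely many critical points and takes each value finitely often. With $\mathcal J_k=-\varrho(\Gamma)$ we obtain the finiteness of $\mathcal C$, (b) and (d). The inequality in (c) is $c\ge-k$, and $\varrho$ is monotone near a pole. Finally, the mean of $\operatorname{cn}^2$ is less than $1/2$, so $c>-(1-k)/2\ge-k$ when $k\ge1/3$. ∎

We now identify the transformations that only reproduce the background. Write $z=(X,T)$ and $\tilde{\mathcal L}(z)=[e^{\Theta(z)W^0}\mathcal L]_-$. By (4) and (14),
$$
e^{-ibT}\hat r(z)=H\big(z,\tilde{\mathcal L}(z)\big), \tag{20}
$$
where $H$ is a smooth function on the product of the period torus and a Grassmannian of $\mathcal H$. This product is compact. We call an admissible space *invariant* if $[W^0\mathcal L]_-\subset\mathcal L$. For such a space $\tilde{\mathcal L}(z)$ is constant.

**Lemma 3.** *The solution $\hat r$ is a translate of $r$ if and only if $\mathcal L$ is invariant. Moreover, $\max|r|=M$.*

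*Proof.* Let $\hat U$ be the matrix $U$ for $\hat r$. The rational traceless matrix $\hat W=BWB^{-1}$ satisfies
$$\hat W_x=[\hat U,\hat W],\qquad \hat W^2=y^2,\qquad \hat W=\lambda^3\sigma_3+O(\lambda^2).$$
These relations determine its expansion at infinity recursively from $\hat r$. The first gives the off-diagonal terms and the second the diagonal terms. The polynomial part is $W[\hat r]$.

By Lemma 1, $\hat W$ is regular at $\zeta_j$ exactly when $\mathcal L_j$ is invariant. The same holds at $-\bar\zeta_j$, because $\hat W(-\bar\lambda)^*=-\hat W(\lambda)$. If $\hat r$ is a translate, uniqueness of the expansion gives $\hat W=W[\hat r]$, so $\mathcal L$ is invariant.

Conversely, let $\mathcal L$ be invariant. Then $\hat W=W[\hat r]$, so $\hat r$ satisfies (6). Also $\hat r\not\equiv0$, since $y^2$ has simple roots. By (20), $|\hat r|$ attains a maximum $h>0$. Rotate the phase so that $\hat r=h$ at that point. There $\operatorname{Re}\hat r_X=\operatorname{Re}\hat r_T=0$, which gives $\hat W_{21}=-\hat W_{12}$. As in [17], we obtain a factorization
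$$
y^2=-F(\lambda)\overline{F(-\bar\lambda)},\qquad F=\hat W_{11}-\hat W_{12}=\lambda^3-h\lambda^2+\cdots .
$$
The cubic $F$ determines $\hat W$ at this point and has one root from each pair $\{\lambda_j,-\bar\lambda_j\}$. Hence $h=\sum\pm\operatorname{Re}\lambda_j\le M$. Since $h>0$, there are at most four choices of $F$.

The same factorization applies at every nonzero critical point of $|r|$. By (12), the seed has four such points with different $F$.

- In case (i), take $C=\pm1$ and $T\in\{0,K(k)\}$. The moduli are the distinct numbers $p\pm1$ and $1\pm\sqrt{1-k}$.
- In case (ii), take $C=\pm1$ and $T=0$, where $|r|=p\pm\sqrt k$ and $r_X=0$. Take also $X=\pm K(\kappa)/\sqrt2$ and $T=K(k)$, where $r_X/r$ has opposite nonzero values.

So $\hat W$ agrees at one point with the matrix $W$ of a translate. Equations (7) are autonomous ordinary differential equations for the coefficients of $W$, so $\hat r$ equals that translate. The bound $h\le M$ and $r(0,0)=M$ give the last claim. ∎

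We can now place RWs of any order on this background.

**Theorem 2.** *Let $\hat r$ be any finite Darboux iterate of seed (i) or (ii), with orders $N_j$ at the eigenvalues $\zeta_j$. Suppose that no $\zeta_j$ with $N_j>0$ is a degenerate neutral eigenvalue. Then $\hat r$ is a rogue wave if and only if*

1. *some $N_j$ is positive;*
2. *every $\zeta_j$ with $N_j>0$ is neutral; and*
3. *$N_j$ is even whenever $\zeta_j$ is not a branch point.*

*In that case $\hat r-\tilde r=O\big((|x|+|t|)^{-1}\big)$ for a translate $\tilde r$, uniformly in direction.*

By Theorem 1, the hypothesis always holds on background (i). On background (ii) it holds for all but finitely many $\rho$, and in particular for $\rho=0$.

*Proof. Step 1: reduction to one eigenvalue.* Suppose each $\tilde{\mathcal L}_j(z)$ is within $O(1/|z|)$ of a fixed invariant space. Then (20) and Lemma 3 give the stated estimate.

Conversely, suppose $\hat r-\tilde r\to0$. Let $\mathcal L'$ be a limit of $\tilde{\mathcal L}(z_i)$ with $z_i\to\infty$. Passing to a subsequence, write $z_i=l_i+z_i'$ with lattice points $l_i$ and $z_i'\to z'$. Evaluate (20) at $l_i+z$ and pass to the limit. This shows that the admissible space $[e^{-\Theta(z')W^0}\mathcal L']_-$ generates $\tilde r$. By Lemma 3 it is invariant, and so is $\mathcal L'$. Hence every limit point of every $\tilde{\mathcal L}_j$ at infinity must be invariant.

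We shall use the following fact, with $1/n!=0$ for $n<0$:
$$
\det\Big[\frac1{(d_a-i)!}\Big]_{a,i=1}^{n}\ne0\quad\text{for distinct integers }d_a\ge1. \tag{21}
$$
Indeed, $(d-1)!/(d-i)!$ is a monic polynomial in $d$ of degree $i-1$, so (21) reduces to a Vandermonde determinant. We now drop the index $j$.

*Step 2: a branch point.* Here $W^0(\zeta)$ is nilpotent and nonzero, and $y^2$ is a local coordinate in the $\lambda$-plane. Choose $v_0$ with $\det(v_0,W^0(\zeta)v_0)\ne0$. Identify a vector germ $h_0v_0+h_1W^0v_0$ with the scalar series $h_0+h_1y$. Then $W^0$ acts as multiplication by $y$. The only invariant space of dimension $n$ is $\operatorname{span}\{y^{-1},\dots,y^{-n}\}$.

The vector $v$ becomes $y^mh(y)$ with $h(0)\ne0$ and $m\in\{0,1\}$. This $m$ is the one defined in Sec. 2, because $\det(v,W^0v)$ is a nonvanishing multiple of $v(y)v(-y)$. In particular, $\mathcal L$ is invariant exactly when $N=0$.

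A nonvanishing even factor of $h$ does not change $\mathcal L$, so we may take $\log h$ odd. Then
$$
\tilde{\mathcal L}=\operatorname{span}\{[y^{m-2a}e^{\xi}]_-:1\le a\le n\},\qquad \xi=\theta+\log h=\xi_1y+\xi_3y^3+\cdots .
$$
All $\xi_i$ are $O(|z|)$. By (15), $\xi_1=\ell/(y^2)_\lambda+\text{const}$. Nondegeneracy makes $|\xi_1|$ comparable to $|z|$ for large $|z|$.

Put $y=\varepsilon/\xi_1$. The rescaled spaces converge to $\operatorname{span}\{[\varepsilon^{m-2a}e^\varepsilon]_-\}$. By (21) with $d_a=2a-m$, for large $|z|$ they have a basis $\varepsilon^{-i}+\sum_{l>n}c_{il}\varepsilon^{-l}$, $1\le i\le n$, with bounded $c_{il}$. In the original coordinate this gives the basis
$$y^{-i}+\sum_{l>n}c_{il}\,\xi_1^{\,i-l}\,y^{-l}.$$
So $\tilde{\mathcal L}$ is within $O(1/|z|)$ of the invariant space, for every $N$.

*Step 3: normal form at any other point.* Put $\varepsilon=\lambda-\zeta$ and choose an analytic basis in which $W^0=y\sigma_3$. The invariant spaces are the spaces $\mathcal S(a,a')$ of pairs of principal parts of orders at most $a$ and $a'$.

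After exchanging the basis vectors if necessary and dividing by a nonvanishing scalar, the first component of $v$ is $1$. The second vanishes to order $m$. Again $\mathcal L$ is invariant exactly when $N=0$. If $N>0$, write $v=(1,\varepsilon^mh)$ with $h(0)\ne0$. Then
$$
\tilde{\mathcal L}=\big\{(F,[\varepsilon^mhe^{-2\theta}F]_-):\ F\in\operatorname{span}\{\varepsilon^{-1},\dots,\varepsilon^{-n}\}\big\}.
$$
This space always contains $\mathcal S(m,0)$. Factoring that subspace out and relabelling, we may take $m=0$ and $n=N$. Write
$$he^{-2\theta}=\chi\exp(\xi_1\varepsilon+\xi_2\varepsilon^2+\cdots),\qquad \chi=h(0)e^{-2\theta(z;\zeta)}.$$
All $\xi_i$ are $O(|z|)$, and $\xi_1=-\ell/y+\text{const}$ by (15).

*Step 4: $\zeta$ is not neutral.* Then $|\chi|$ decays exponentially along some ray and grows exponentially along the opposite ray. Both $\mathcal S(N,0)$ and $\mathcal S(0,N)$ are therefore limit points. The set of limit points is connected, being a decreasing intersection of compact connected sets. There are only finitely many invariant spaces, so some limit point is not invariant. By Step 1, $\hat r$ is not a RW.

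*Step 5: $\zeta$ is neutral and nondegenerate.* Now $|\chi|$ is constant and $|\xi_1|$ is comparable to $|z|$. Replace $\varepsilon$ by $\varepsilon/\xi_1$ and divide the second component by $\chi$. The spaces then converge to $\{(F,[e^\varepsilon F]_-)\}$.

By (21) with the integers $a+1,\dots,N$, this limit is a graph over $\mathcal S(a,N-a)$ for every $a$. Undoing the scaling, $\tilde{\mathcal L}$ is such a graph too. Its coefficient linking a base monomial $\varepsilon^{-i}$ to a complementary monomial $\varepsilon^{-l}$ is $O(|z|^{i-l})$.

If $N=2a$, use $\mathcal S(a,a)$. Then always $l>i$, so $\tilde{\mathcal L}$ is within $O(1/|z|)$ of $\mathcal S(a,a)$.

If $N=2a+1$, we have $l\ge i$ for both $\mathcal S(a+1,a)$ and $\mathcal S(a,a+1)$. Every limit point is then a graph over both spaces. No invariant space has this property, so $\hat r$ is not a RW.

Finally, by Lemma 3, $\hat r$ is itself a translate exactly when all $N_j=0$. A translate is not a RW, since two translates whose difference decays coincide by periodicity. ∎

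The eigenvalues with $N_j>0$ are the poles of $\hat W$ in the right half-plane, and $\hat W$ is determined by $\hat r$. Hence the RWs at $\lambda_4$ and at points of $\mathcal C$ differ from every solution generated at the branch points.

We next write out the lowest members of both hierarchies. At a branch point, the bounded eigenfunction can be normalized by
$$f^2=W_{12},\qquad g^2=-W_{21},\qquad fg=-W_{11},$$
that is, $Wv=\det(\varphi,v)\varphi$ for all vectors $v$. Put $\varphi^\perp=(-\bar g,\bar f)^T$. The RWs of [10,12] are obtained by inserting the second solution $\hat\varphi=\eta\varphi+2\varphi^\perp/|\varphi|^2$ into (3). From $dW_\lambda=[\mathcal A,W_\lambda]+[\mathcal A_\lambda,W]$ we get
$$
d\det(\hat\varphi,W_\lambda\varphi)=-\det(\hat\varphi,W\mathcal A_\lambda\varphi)=2\,dI .
$$
Since $\det(\varphi,W_\lambda\varphi)=(y^2)_\lambda=\frac12\lambda R'(s)$, it follows that
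$$
\eta=\eta_0+\frac{4}{\lambda R'(s)}\Big(I+\frac{\varphi^*W_\lambda\varphi}{|\varphi|^2}\Big),\qquad \eta_0\in\mathbb C. \tag{22}
$$
Together with (10), this is the closed form of the function evaluated numerically in [12].

By Theorem 2 these solutions are RWs at every nondegenerate branch point. At $(\lambda_2,-\rho_*)$ and $(\lambda_3,\rho_*)$ on background (ii) they are not. There $\xi_1$ is constant along a line, so $\tilde{\mathcal L}=\operatorname{span}\{y^{-2}+\xi_1y^{-1}\}$ has a non-invariant limit point, which Step 1 excludes.

At a neutral point $\zeta$ that is not a branch point, the lowest RW has $n=N=2$. The two Bloch solutions are bounded. Solving $W\varphi_\pm=\pm y\varphi_\pm$ and the first row of (2) gives
$$
\varphi_\pm=\frac1{\sqrt{W_{12}}}\begin{pmatrix}W_{12}\\ \pm y-W_{11}\end{pmatrix}\exp\Big[\pm y\Big(2\rho T+\int\frac{r\,dX+i(\lambda r+\frac12r_X)\,dT}{W_{12}}\Big)\Big].
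$$
These functions extend smoothly through the zeros of $W_{12}$. Along each coordinate direction the integral is elliptic.

Let $\varphi=(f,g)^T$ be a combination of $\varphi_\pm$ with both coefficients nonzero. Put $a=\zeta+\bar\zeta$, $\nu=|\varphi|^2$ and $J=\det(\varphi,\varphi_\lambda)$. An orthogonal basis of $\mathcal L(x,t)$ is
$$
\frac{\varphi}{\varepsilon},\qquad \Big(\frac1{\varepsilon^2}+\frac1{a\varepsilon}\Big)\varphi+\frac{J\varphi^\perp}{\nu\varepsilon},
$$
with squared norms $\nu/a$ and $(\nu^2+a^2|J|^2)/(a^3\nu)$. Formula (4) gives the new RW,
$$
\hat r=r+2a\,\frac{2\nu f\bar g+a(\bar Jf^2-J\bar g^2)}{\nu^2+a^2|J|^2}. \tag{23}
$$

No further integration is needed for $J$. We have $dJ=\det(\varphi,\mathcal A_\lambda\varphi)$, and $\det(\varphi,W\varphi)$ is a nonzero constant. Differentiating $\det(\varphi,[W_\lambda,W]\varphi)$ and using $[[\mathcal A_\lambda,W],W]=4y^2\mathcal A_\lambda-2W\,dI$, we find
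$$
J=J_0+\frac{2\det(\varphi,W\varphi)\,I+\det(\varphi,[W_\lambda,W]\varphi)}{4y^2},\qquad J_0\in\mathbb C. \tag{24}
$$
At $\lambda_4$ we have $y^2=-kk'^2/8$ and $\ell=\lambda_4(|c|X+\rho k'^2T)-i\delta T$. So $|J|$ grows linearly in every direction, and (23) tends to the seed $r$ itself.

**Theorem 3.** *Every Darboux iterate satisfies*
$$
\sup|\hat r|\le M+2\sum_jN_j\operatorname{Re}\zeta_j. \tag{25}
$$
*For any eigenvalues and orders, equality holds at the origin when all $v_j\equiv(1,1)^T$.*

*Proof.* The elements of (5) with $a\le n_j-N_j$ span an invariant space. Perform these steps first. By Lemma 3 they produce a translate, whose modulus is at most $M$. By (3), each remaining step changes the solution by at most $2\operatorname{Re}\zeta_j$.

For $v_j\equiv(1,1)^T$, Eq. (8) gives $\det(v_j,W^0v_j)=-2\prod_i(\lambda+\lambda_i)\ne0$ at $\zeta_j$, so $N_j=n_j$. At the origin every step has $\varphi\propto(1,1)^T$ and adds exactly $2\operatorname{Re}\zeta_j$ to $r(0,0)=M$. ∎

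Formula (25) is the analogue of the finite-gap amplitude formula of [17,18]. It explains the ordering of amplitudes and their independence of $\alpha_3$ observed in [12]. For seed (i) with $k=0.8$ it gives $1+7/\sqrt5$, $1+\sqrt5$ and $3+3/\sqrt5$, matching the values $4.13$, $3.236$ and $4.342$ reported there.

On background (ii), the RWs of order $2n$ at $\lambda_4$ have maximal amplitude
$$\sqrt{1+k}+\sqrt k+2n\sqrt{2k}.$$
For $k>1/7$, already $n=1$ exceeds both previously known amplitudes, $M+2\sqrt k$ and $M+\sqrt{1+k}$.

## 4 Summary

We have classified the RWs obtainable by finitely many Darboux transformations from the two double periodic solutions of the Hirota equation. They arise exactly at neutral eigenvalues, with arbitrary order at a branch point and even order elsewhere. They approach a translate of the background at the rate $O((|x|+|t|)^{-1})$, and their maximal amplitudes are given by (25).

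The first background has three such eigenvalues for every $\alpha_3$. The second has exactly four when $|\alpha_3/\alpha_2|$ is small, including the NLS case. It gains complex ones when $|\alpha_3/\alpha_2|\in\mathcal J_k$. When $|\alpha_3/\alpha_2|=\rho_*$, one of its previously known first-order waves is not localized.

We have not determined the exact number of additional complex eigenvalues at intermediate ratios, or the behaviour of higher orders at a degenerate eigenvalue. Whether RWs exist on these backgrounds that are not finite Darboux iterates is also outside this work.
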